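\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{pr}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{qu}[thm]{\sc Question}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Frobenius splitting in equivariant cohomology\\ and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the mod $p$ equivariant cohomology ring of a smooth spherical
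variety is Frobenius split for almost all $p$, and that this property singles
out the spherical varieties among all smooth projective $G$-varieties. The
splitting comes from a Cartier operator built from Poincar\'e duality. We use it
to determine the equivariant cohomology ring of every smooth spherical variety,
complete or not, after inverting an explicit and often empty set of primes.
This in turn gives a rational model of the variety itself.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group. By putting weights on the
Eilenberg--Moore spectral sequence, Franz and Weber obtained the following
in \cite{FW}:

\begin{thm}\label{FW}
Let $X$ be a smooth $G$-variety with finitely many orbits. Then $H^*_G(X;\Q)$ is
pure. As a vector space it is the sum of the shifted equivariant cohomologies of
the orbits, and there is an additive isomorphism
$$H^*(X;\Q)\cong\Tor^{H^*(BG;\Q)}\bigl(H^*_G(X;\Q),\Q\bigr).$$
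\end{thm}

To evaluate the right hand side one has to know how to multiply in $H^*_G(X)$,
and the decomposition by orbits does not tell us this. Franz and Weber point out
that the product is understood only for toric and some other special spherical
varieties. For a smooth toric variety one gets the Stanley--Reisner ring of the
fan. Bifet, De~Concini and Procesi \cite{BDP} extended this to a class of regular
embeddings containing the complete symmetric varieties. Brion \cite{Br} described
the rational ring of a smooth projective spherical variety by congruences between
torus fixed points. Later descriptions, such as \cite{Go,Ry}, also concern
complete varieties. For smooth complete varieties, however, the higher torsion
products vanish. Theorem \ref{FW} is of most interest for non-complete varieties,
which may have no fixed points at all.

Our starting point is a property of Stanley--Reisner rings which can be stated
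without a presentation: in characteristic $p$ they are Frobenius split \cite{HR}.
Recall that a commutative $\F_p$-algebra $A$ is \emph{Frobenius split} if there is
an additive map $\sigma\colon A\to A$ with $\sigma(a^pb)=a\,\sigma(b)$ and
$\sigma(1)=1$. We show that this property characterizes sphericity.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with character
lattice $\X(T)$ and Weyl group $W$. A normal $G$-variety $X$ is \emph{spherical}
if it has a dense $B$-orbit. The weights of the $B$-eigenvectors in $\C(X)$ form a
lattice $\Lambda(X)\subset\X(T)$. We call a prime $p$ \emph{admissible} for $X$ if
neither $H^*(G;\Z)$ nor $\X(T)/\Lambda(X)$ has $p$-torsion. Here is our main
result:

\begin{thm}\label{A}
\mbox{}
\begin{enumerate}
\item Let $X$ be a smooth spherical variety. Then $H^*_G(X;\F_p)$ is Frobenius
split for every admissible prime $p$ not dividing $|W|$.
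\item Let $X$ be any smooth projective $G$-variety. If $H^*_G(X;\F_p)$ is
Frobenius split for infinitely many $p$, then $X$ is spherical.
\end{enumerate}
\end{thm}

This should not be confused with the theorem of Brion and Inamdar \cite{BI}, which
splits the reduction mod $p$ of the variety. Our varieties stay over $\C$, and only
the coefficients are reduced.

We can also say exactly what happens at the admissible primes dividing $|W|$. The
answer depends only on the open orbit $G/H$. The local structure theorem provides
a reductive subgroup $L_0\subset H$, see \S\ref{sph}. For admissible $p$ we will
see that $H^*(BL_0;\F_p)$ is a polynomial ring on homogeneous generators
$y_1,\dots,y_s$.

\begin{thm}\label{B}
Let $X$ be a smooth spherical variety with open orbit $G/H$, and let $p$ be
admissible. Consider the condition
\begin{itemize}
\item[$(*)$] the monomial $(y_1\cdots y_s)^{p-1}$ occurs in some element of the
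image of $H^*(BH;\F_p)\to H^*(BL_0;\F_p)$.
\end{itemize}
If $(*)$ holds, then $H^*_G(X;\F_p)$ is Frobenius split. If $X$ is projective, the
converse is true as well.
\end{thm}

For example, $(*)$ holds at all primes for the $GL_n\times GL_n$-equivariant
embeddings of $GL_n$.

In a split ring one can extract $p$-th roots which exist generically. This allows
us to turn Quillen's description of equivariant cohomology up to $p$-th powers into
an exact one. Consider a family of classes $f_O\in H^*_G(O)$, one for each
$G$-orbit $O\subset X$. If a subtorus $T'\subset T$ fixes $x\in O$, then $f_O$
restricts to a polynomial $f|_x\in H^*_{T'}(x)=H^*(BT')$. We call the family a
\emph{piecewise polynomial} if for every $T'$ the function $x\mapsto f|_x$ is
locally constant on $X^{T'}$. Piecewise polynomials form a graded ring $\cP(X)$
under orbitwise multiplication.

\begin{thm}\label{C}
Let $X$ be a smooth spherical variety, and let $N$ be the product of the primes
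which are not admissible for $X$. Restriction to the orbits is an isomorphism of
rings
$$H^*_G\bigl(X;\Z[1/N]\bigr)\cong\cP\bigl(X;\Z[1/N]\bigr).$$
\end{thm}

No completeness is assumed, and $X$ need not be toroidal. For toric varieties and
for the embeddings of $GL_n$ we have $N=1$. Combining Theorem \ref{C} with the
formality results of Cirici and Horel \cite{CH}, we get:

\begin{cor}\label{D}
For a smooth spherical variety $X$, the Koszul complex $\cP(X;\Q)\otimes H^*(G;\Q)$
is quasi-isomorphic to the algebra of polynomial differential forms on $X$. It
computes $H^*(X;\Q)$ as a ring and as an $H_*(G;\Q)$-module.
\end{cor}

Theorem \ref{C} is false for general smooth varieties with finitely many orbits
(Remark \ref{fails}), and we do not describe the ring in that generality.

\medskip
{\it Standing assumptions:} Varieties are complex and irreducible. In Sections 2--4
the prime $p$ is such that $H^*(G;\Z)$ has no $p$-torsion, and cohomology has
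coefficients in $\F_p$ unless others are indicated.

\section{Preliminaries}

\subsection{Cartier maps}\label{cart}

A general reference is \cite[Ch.~1]{BK}. Let $A$ be a commutative $\F_p$-algebra.
A \emph{Cartier map} is an additive map $\psi\colon A\to A$ with
$\psi(a^pb)=a\,\psi(b)$. It extends to any localization of $A$ by
$\psi(a/s^p)=\psi(a)/s$. A splitting is a Cartier map sending $1$ to $1$, and a
ring with a splitting is reduced.

We call a Cartier map $\Phi$ a \emph{generator} if every Cartier map is of the form
$a\mapsto\Phi(ca)$ for a unique $c\in A$. Two generators differ by a unit. If
$\Phi$ is a generator, then $A$ is split if and only if $1\in\Phi(A)$.

On a polynomial ring $A=\F_p[z_1,\dots,z_m]$ define
$$\Phi_A\bigl(z_1^{pa_1+p-1}\cdots z_m^{pa_m+p-1}\bigr)=z_1^{a_1}\cdots z_m^{a_m},$$
and let $\Phi_A$ vanish on all other monomials. If $A$ is regarded as a free module
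over itself through the $p$-th power map, then $(a,c)\mapsto\Phi_A(ac)$ is a perfect
pairing. Hence $\Phi_A$ is a generator, and a change of variables multiplies it by a
nonzero scalar. Let $\p=(z_1,\dots,z_r)$. We need three properties:
\begin{description}
\item[1.] For $c\ne0$ there are $n\ge1$ and $d\in A$ with $\Phi_A^n(cd)=1$.
\item[2.] The class of $\Phi_A\bigl((z_1\cdots z_r)^{p-1}a\bigr)$ in $A/\p$ is
$\Phi_{A/\p}(a\bmod\p)$.
\item[3.] If $r\le n<p$, then $\Phi_A(\p^{n(p-1)})\subset\p^{n-r}$.
\end{description}
For the first, take $p^n$ larger than all exponents occurring in $c$, and choose $d$
so that its product with one term of $c$ is $(z_1\cdots z_m)^{p^n-1}$. The second is
checked on monomials. For the third, a monomial of $\p$-adic order $j\ge n(p-1)$ is
sent to zero or to a monomial of order $(j+r)/p-r>n-r-1$.

\subsection{Classifying spaces modulo $p$}\label{class}

We write $R=H^*(BG)$ and $S=H^*(BT)$. The following consequences of our assumption
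on $p$ are due to Borel \cite{Bo}. The ring $R$ is polynomial on generators of even
degree, and the same holds for the Levi subgroups of $G$. The map $S\to H^*(G/B)$ is
onto. By Leray--Hirsch, $H^*_T(X)=H^*_G(X\times G/B)$ is therefore free over
$H^*_G(X)$, and the push-forward $H^*_T(X)\to H^*_G(X)$ is onto. Every elementary
abelian $p$-subgroup of $G$ is conjugate to a subgroup of $T$. If $p\nmid|W|$, then
$R=S^W$.

\begin{lem}\label{tame}
Suppose $p\nmid|W|$. For every prime ideal $\p\subset S$, the extension of residue
fields $\kappa(\p\cap R)\subset\kappa(\p)$ is Galois of degree dividing $|W|$.
\end{lem}

\begin{proof}
Let $W'$ be the stabilizer of $\p$. The primes $\p\cap R$ and $\p\cap S^{W'}$ have
the same residue field \cite[Ch.~V, \S2.2]{Bou}. Taking $W'$-invariants is exact, so
$S^{W'}/(\p\cap S^{W'})=(S/\p)^{W'}$. Thus this residue field is $\kappa(\p)^{W'}$.
\end{proof}

\subsection{Spherical varieties}\label{sph}

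We list the facts we use. They can be found in \cite[\S\S4, 15, 25, 29]{Ti} and
\cite{Kn1}.
\begin{description}
\item[a.] (Local structure.) For any $G$-variety $X$ there are a parabolic subgroup
$P=P_uL\supset B$ with $T\subset L$, a subgroup $[L,L]\subset L_0\subset L$, and an
$L$-stable subvariety $Z\cong L/L_0\times M$, with trivial action on $M$, such that
$P_u\times Z\to X$ is an open embedding. The character lattice of the torus $L/L_0$
is $\Lambda(X)$. There is a dense $B$-orbit if and only if $M$ is a point. In this
case we fix $x_0\in Z$ and set $H=G_{x_0}\supset L_0$.

\item[b.] A spherical variety $X$ has finitely many $B$-orbits. Each $G$-orbit $O$ is
spherical, and $\Lambda(O)$ is a direct summand of $\Lambda(X)$.

\item[c.] For a smooth spherical $X$ there are a smooth projective toroidal variety
$\overline X$, a $G$-stable open subset $U\subset\overline X$, and a proper birational
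$G$-map $\pi\colon U\to X$.

\item[d.] In such an $\overline X$ the orbit closures are smooth, and they are
transversal intersections of $G$-stable divisors. The open embedding in {\bf a}
extends to an open embedding $P_u\times\overline Z\to\overline X$. Here $\overline Z$
is a smooth toric variety for $L/L_0$ which meets each $G$-orbit in one $L$-orbit. A
closed $G$-orbit is isomorphic to $G/P^-$. It meets $\overline Z$ in the base point,
and the weights of $L$ on its normal space there form a basis of $\Lambda(X)$.
\end{description}

The first step in the next proof is the familiar raising of $B$-orbits by minimal
parabolic subgroups, as in \cite{Kn2}.

\begin{lem}\label{even}
Let $X$ be smooth and spherical, and let $p$ be admissible. Then $H^*_G(X)$ and all
$H^*_G(O)$ vanish in odd degrees. The restriction from $X$ to any $G$-stable open
subset is onto.
\end{lem}

\begin{proof}
For $y$ in the open $B$-orbit of $O$, the group $\pi_0(B_y)$ is dual to the torsion
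subgroup of $\X(T)/\Lambda(O)$. By {\bf b} its order is prime to $p$. We extend this
to all $y\in O$ by descending induction on $\dim By$.

If $By$ is not open in $O$, its closure is not $G$-stable. So there is a minimal
parabolic subgroup $Q\supset B$ with $\dim Qy>\dim By$. Let $By'$ be dense in $Qy$.
The $B$-orbits in $Qy$ correspond to the $Q_y$-orbits in $B\backslash Q\cong\PP^1$,
with isomorphic stabilizers. The orbit corresponding to $By$ is finite, so
$\pi_0(B_y)$ is a subgroup of $\pi_0(Q_y)$. The orbit corresponding to $By'$ is open,
hence connected, so $\pi_0(Q_y)$ is a quotient of $\pi_0(B_{y'})$. This is the
induction step.

The group $B_y$ is an extension of a diagonalizable group by a unipotent one. Hence
$H^*_B(By)$ is the cohomology of the classifying space of a torus. By the Gysin
sequences $H^*_B(O)$ is even, and so is its subring $H^*_G(O)$. The Gysin sequences
for the $G$-orbits now break up into short exact sequences, which gives the remaining
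claims.
\end{proof}

The next lemma rests on the Euler class argument of Atiyah and Bott, compare
\cite{FR}.

\begin{lem}\label{inj}
Under the same assumptions, $\res\colon H^*_G(X)\to\prod_OH^*_G(O)$ is injective.
\end{lem}

\begin{proof}
Take $\pi\colon U\to X$ as in {\bf c}. Since $\pi_*\pi^*$ is the identity, it is
enough to treat $U$. By {\bf d}, the normal bundle of an orbit $O\subset U$ is a sum
of equivariant line bundles. The complement of the zero section in any of them is a
smooth spherical variety whose weight lattice is spanned by part of a basis of
$\Lambda(X)$, as one sees on $\overline Z$. By Lemma \ref{even} its equivariant
cohomology is even. The Gysin sequence then shows that the Chern class of the line
bundle is not a zero divisor in $H^*_G(O)$. So neither is the Euler class $e$ of the
normal bundle.

Let $a\in H^*_G(U)$ vanish on all orbits, and let $i\colon O\to U$ be a closed orbit.
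By induction on the number of orbits, $a$ vanishes on $U\setminus O$, so $a=i_*b$.
Then $eb=i^*a=0$, and $b=0$.
\end{proof}

\section{A Cartier operator in equivariant cohomology}

In this section all varieties are smooth projective $G$-varieties without odd mod $p$
cohomology. This covers smooth projective spherical varieties, because they have
finitely many $T$-fixed points and hence a paving by affine spaces.

For such an $X$ the ring $H^*_G(X)$ is commutative and free over $R$, and it reduces
to $H^*(X)$ modulo the augmentation ideal of $R$. By Poincar\'e duality and Nakayama's
lemma, the $R$-valued pairing $(a,b)\mapsto\int_Xab$ is perfect. For fixed $a$ the map
$b\mapsto\Phi_R(\int_Xab^p)$ is $R$-linear. We can therefore define
$\Phi_X(a)\in H^*_G(X)$ by
\begin{equation}\label{def}
\int_X\Phi_X(a)\,b=\Phi_R\Bigl(\int_Xa\,b^p\Bigr)\qquad\text{for all }b\in H^*_G(X).
\end{equation}
The operator $\Phi_X$ sends homogeneous elements to homogeneous elements.

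\begin{re}
Algebraically, $\Phi_X$ is the trace of Frobenius of the Gorenstein ring $H^*_G(X)$.
Formula (\ref{def}) is a relative of the Parseval--Rayleigh identities for volume maps
studied in \cite{AKOPP}. What matters for us is how $\Phi_X$ behaves under maps of
varieties.
\end{re}

\begin{thm}\label{op}
\mbox{}
\begin{enumerate}
\item $\Phi_X$ is a Cartier map, and it is a generator.
\item For a $G$-map $f\colon Y\to X$ we have $\Phi_Xf_*=f_*\Phi_Y$.
\item If $i\colon Y\to X$ is an equivariant closed embedding whose normal bundle has
Euler class $e$, then $i^*\Phi_X(a)=\Phi_Y(e^{p-1}i^*a)$.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear from (\ref{def}) that $\Phi_X$ is a Cartier map. Let $R$ act on $H^*_G(X)$
through $p$-th powers. For this module structure the pairing
$(a,c)\mapsto\Phi_R(\int_Xac)$ is perfect, being the composite of two perfect pairings.
If $\psi$ is a Cartier map, then $a\mapsto\int_X\psi(a)$ is linear for this structure.
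So there is a unique $c$ with $\int_X\psi(a)=\Phi_R(\int_Xac)$ for all $a$. Replacing
$a$ by $ab^p$, we find $\psi(a)=\Phi_X(ca)$.

Part 2 follows from the projection formula:
$$\int_X\Phi_X(f_*a)\,b=\Phi_R\Bigl(\int_Ya\,(f^*b)^p\Bigr)
=\int_Y\Phi_Y(a)\,f^*b=\int_Xf_*\Phi_Y(a)\,b\,.$$
For part 3 we use the self-intersection formula $(i_*b)^p=i_*(e^{p-1}b^p)$:
$$\int_Yi^*\Phi_X(a)\,b=\Phi_R\Bigl(\int_Xa\,(i_*b)^p\Bigr)
=\Phi_R\Bigl(\int_Ye^{p-1}\,i^*a\;b^p\Bigr)=\int_Y\Phi_Y(e^{p-1}i^*a)\,b\,.$$
This completes the proof.
\end{proof}

Let $\Delta\in S$ be the product of the positive roots. For $x\in X^T$ let $e_x\in S$
be the product of the tangent weights at $x$. It is zero if $x$ is not an isolated
fixed point.

\begin{pr}\label{fix}
If $H^*_G(X)$ is Frobenius split, then $\Delta\in\Phi_S(e_x^{p-1}S)$ for all $x\in X^T$.
\end{pr}

\begin{proof}
Our construction applies to $T$ in place of $G$ and gives an operator $\Phi^T_X$ on
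$H^*_T(X)=H^*_G(X\times G/B)$. The operator $\Phi_{G/B}$ is a generator on $S$, hence a
nonzero multiple of $\Phi_S$. Integration over $X\times G/B$ is the $T$-equivariant
integration over $X$ followed by integration over $G/B$. So (\ref{def}) shows that
$\Phi_{X\times G/B}$ is a nonzero multiple of $\Phi^T_X$.

Let $f\colon X\times G/B\to X$ be the projection. By assumption $1$ lies in the image
of $\Phi_X$, and $f_*$ is onto. Hence, by Theorem \ref{op}(2), we have $1=f_*h$ for
some $h$ in the image of $\Phi_X^T$. Theorem \ref{op}(3), applied to $T$ and to the
embedding of the point $x$, gives
$$h|_{(x,B)}\in\Phi_S(e_x^{p-1}S)\qquad\text{for all }x\in X^T.$$
Let $w\in W$. Then $h|_{(x,wB)}=w\bigl(h|_{(w^{-1}x,B)}\bigr)$ and $w(e_{w^{-1}x})=e_x$,
and $w$ commutes with $\Phi_S$ up to a scalar. Thus $h|_{(x,wB)}$ lies in the ideal
$\Phi_S(e_x^{p-1}S)$ as well. The localization formula on $\{x\}\times G/B$ now yields
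$$\Delta=\Delta\cdot(f_*h)|_x=\sum_{w\in W}\pm\,h|_{(x,wB)}\in\Phi_S(e_x^{p-1}S),$$
as claimed.
\end{proof}

\section{Applications}

\subsection{The splitting for spherical varieties}

Let $X$ be a smooth spherical variety and $p$ an admissible prime. Choose $\overline X$,
$U$ and $\pi$ as in \S\ref{sph}, and a closed orbit $Y\cong G/P^-$ in $\overline X$. Let
$\chi_1,\dots,\chi_r$ be the weights of its normal bundle. They form a basis of
$\Lambda(X)$, so by admissibility they are linearly independent in $\X(T)/p$. They can
therefore be completed to a homogeneous system of polynomial generators:
$$H^*_G(Y)=H^*(BL)=\F_p[\chi_1,\dots,\chi_r,y_1,\dots,y_s].$$
The map $BL_0\to BL$ is the torus bundle with Chern classes $\chi_i$. Consequently
$$D:=H^*(BL_0)=H^*(BL)/(\chi_1,\dots,\chi_r)=\F_p[y_1,\dots,y_s].$$
Let $C\subset D$ be the image of $H^*(BH)$. It is a graded subring, so condition $(*)$
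says precisely that $1\in\Phi_D(C)$.

Let $\rho\colon H^*_G(\overline X)\to D$ be the restriction to the group $L_0$ and the
point $x_0$. By Lemma \ref{even} its image is $C$.

\begin{lem}\label{rho}
There is a $\lambda\in\F_p^\times$ with $\rho\,\Phi_{\overline X}=\lambda\,\Phi_D\,\rho$.
In particular $\Phi_D(C)\subset C$.
\end{lem}

\begin{proof}
The connected set $\overline Z$ is fixed by $L_0$ and contains both $x_0$ and the base
point of $Y$. So $\rho$ is also the composite $H^*_G(\overline X)\to H^*_G(Y)\to D$. The
generator $\Phi_Y$ is a nonzero multiple of the monomial operator of $H^*(BL)$, and the
Euler class of the normal bundle of $Y$ is $\chi_1\cdots\chi_r$. Now apply Theorem
\ref{op}(3) and property {\bf 2} of \S\ref{cart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume $(*)$. By Lemma \ref{rho} there is a homogeneous $g\in H^*_G(\overline X)$ with
$\rho\,\Phi_{\overline X}(g)=1$. Since $\Phi_{\overline X}(g)$ is homogeneous, it has
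degree zero and equals $1$. Thus
$$\sigma(a)=\Phi_{\overline X}(ga)$$
is a splitting of $H^*_G(\overline X)$.

We claim that $\sigma$ descends to $U$. The restriction
$H^*_G(\overline X)\to H^*_G(U)$ is onto. Its kernel is the sum of the ideals
$i_*H^*_G(\overline O)$, where $i\colon\overline O\to\overline X$ runs over the orbit
closures disjoint from $U$. Indeed, remove the orbits one at a time. The kernel at each
step is the image of $H^*_G(O)$ under the Gysin map, and
$H^*_G(\overline O)\to H^*_G(O)$ is onto by Lemma \ref{even}. Each of these ideals is
preserved by $\sigma$, because Theorem \ref{op}(2) gives
$$\sigma(i_*a)=i_*\Phi_{\overline O}(i^*g\cdot a).$$
So we obtain a splitting $\sigma_U$ of $H^*_G(U)$. By the projection formula and
$\pi_*1=1$, the map $\pi_*\sigma_U\pi^*$ is a splitting of $H^*_G(X)$.

Conversely, let $X$ be projective, so that $U=\overline X$. If $H^*_G(X)$ is split, then
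$1=\Phi_X(a)=\pi_*\Phi_{\overline X}(\pi^*a)$ for some $a$. The map $\pi$ is an
isomorphism over the open orbit. Restricting to $x_0$, we get
$1=\lambda\,\Phi_D(\rho\,\pi^*a)\in\Phi_D(C)$.
\end{proof}

To verify $(*)$ for large $p$ we use the compatibility of Cartier maps with the field
trace, an idea taken from the work of Schwede and Tucker \cite{ST}.

\begin{proof}[Proof of Theorem \ref{A}(1)]
Since $S$ is free over $H^*(BL)$, we have
$$R\to C\subset D\subset S/(\chi_1,\dots,\chi_r).$$
Hence $D$ is finite over $C$. By Lemma \ref{tame}, the degree $m$ of the extension
$K\subset K'$ of the fraction fields of $C\subset D$ is prime to $p$.

The map $\Phi_D$ extends to $K'$, and it preserves $K$ by Lemma \ref{rho}. It commutes
with the trace $\Tr\colon K'\to K$. Indeed, $K'$ is separable over $K$, so it is
additively spanned by the elements $u^pv$ with $u\in K'$ and $v\in K$. On such an element
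both composites take the value $\Tr(u)\,\Phi_D(v)$.

Choose $0\ne c\in C$ with $c\Tr(D)\subset C$. By property {\bf 1} of \S\ref{cart} there
are $n\ge1$ and $d\in D$ with $\Phi^n_D(cd)=1$. Then
$$\Phi_D^n\bigl(c\Tr(d)\bigr)=\Tr(1)=m\ne0.$$
As $c\Tr(d)\in C$ and $\Phi_D$ preserves $C$, we conclude that $1\in\Phi_D(C)$. Theorem
\ref{B} now applies.
\end{proof}

\begin{re}
Condition $(*)$ is easy to test at small primes. It holds at all admissible primes if
$H$ is horospherical, because then $C=D$. It also holds at all admissible primes if $L_0$
is finite, as for $GL_n/O_n$, because then $D=\F_p$.

For the embeddings of a group $G'$ under $G'\times G'$, the subgroup $L_0$ is a maximal
torus of $H\cong G'$. If $G'=GL_n$, the class $c_n^{p-1}$ verifies $(*)$ for every $p$.
If $G'=SL_3$ and $p=3$, then $C$ is spanned in the relevant degree by
$c_2^2=(y_1^2+y_1y_2+y_2^2)^2$, in which $y_1^2y_2^2$ has coefficient $3$. So the mod $3$
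equivariant cohomology of a smooth projective embedding of $SL_3$ is never split,
although $3$ is admissible.
\end{re}

\subsection{From the splitting to the dense orbit}

\begin{proof}[Proof of Theorem \ref{A}(2)]
A split ring is reduced. Taking an odd $p$ for which $H^*_G(X)$ is split, we see that it
vanishes in odd degrees, and hence so does $H^*_G(X;\Q)$. Since $X$ is smooth and
projective, the latter surjects onto $H^*(X;\Q)$. Thus $X$ has no odd mod $p$ cohomology
for large $p$, and Section 3 applies.

Take $P$, $L_0$ and $Z=L/L_0\times M$ as in \S\ref{sph}{\bf a}. Let $T_0$ be the identity
component of $T\cap L_0$, and let $r=\dim T/T_0=\dim L/L_0$. Let $\nu$ be the number of
positive roots which are trivial on $T_0$. Since $L_0$ contains $[L,L]$, all of them are
roots of $P_u$. The component of $X^{T_0}$ containing $Z$ therefore has dimension
$$n=\nu+r+\dim M.$$
This component is projective and $T$-stable, so it contains a point $x\in X^T$.

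Let $\p$ be the kernel of $S\to H^*(BT_0)$. It is generated by $r$ independent linear
forms. Exactly $n$ tangent weights at $x$ are trivial on $T_0$, so $e_x\in\p^n$. Choose
$p>n$ such that $H^*_G(X)$ is split, and so large that every root which is nontrivial on
$T_0$ is nonzero in $\X(T_0)/p$. Then $\Delta$ has $\p$-adic order exactly $\nu$. On the
other hand, Proposition \ref{fix} and property {\bf 3} of \S\ref{cart} give
$$\Delta\in\Phi_S\bigl(\p^{n(p-1)}\bigr)\subset\p^{n-r}=\p^{\nu+\dim M}.$$
Hence $M$ is a point, and $X$ is spherical.
\end{proof}

\subsection{The multiplicative structure}

We recall Quillen's theorem \cite[Theorems 6.2 and 8.5]{Qu}, applied to a maximal compact
subgroup of $G$. Suppose we are given a class $f_{V,c}\in H^*(BV)$ for every elementary
abelian $p$-subgroup $V$ and every component $c$ of $X^V$, compatibly with inclusions and
conjugations. Then there are a power $q$ of $p$ and a class in $H^*_G(X)$ which restricts
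to $f_{V,c}^q$ for all pairs $(V,c)$.

The second half of the following proof is a version of the standard argument that split
rings are weakly normal \cite[\S1.2]{BK}.

\begin{proof}[Proof of Theorem \ref{C}]
Write $\Bbbk=\Z[1/N]$ and consider
$$\res\colon H^*_G(X;\Bbbk)\to\prod_OH^*_G(O;\Bbbk).$$
Its image lies in $\cP(X;\Bbbk)$ by homotopy invariance. By Lemma \ref{even}, both sides
are free of finite rank in each degree, and they reduce to mod $p$ cohomology for
$p\nmid N$. By Lemma \ref{inj}, the map is injective and its cokernel is free of finite
rank in each degree. An element of the cokernel which is divisible by almost all primes is
zero. So it suffices to show that a homogeneous $f\in\cP(X;\Bbbk)$, reduced mod $p$, lies
in the image of $A=H^*_G(X;\F_p)$ for all large $p$.

In each orbit $O$ pick a point whose stabilizer has a maximal torus $T_O$ contained in
$T$. Only finitely many subgroups of $T$ occur as stabilizers $T_x$ with $x\in X$. We take
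$p$ so large that
\begin{itemize}
\item $p$ does not divide $N\,|W|$;
\item $H^*_G(O)\to H^*(BT_O)$ is injective for every $O$;
\item $p$ does not divide the number of components of any intersection of the groups $T_x$.
\end{itemize}

Let $V$ be an elementary abelian $p$-subgroup. After conjugation we have $V\subset T$. Let
$T'$ be the identity component of $\bigcap_{x\in X^V}T_x$. By the last condition
$V\subset T'$, and so $X^V=X^{T'}$. The restriction of $f$ to $V$ is therefore constant on
each component of $X^V$. These restrictions are compatible with inclusions and
conjugations, since they come from equivariant classes on the orbits. Quillen's theorem
provides $q=p^n$ and $a\in A$ which agrees with $f^q$ on all pairs $(V,c)$. Taking for $V$
the $p$-torsion subgroup of $T_O$, we obtain
$$\res(a)=f^q\qquad\text{in}\qquad A'=\prod_OH^*(BT_O).$$

It remains to extract the root. Let $\sigma$ be a splitting of $A$, which exists by Theorem
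\ref{A}(1), and set $b=\sigma^n(a)$. Let $\q$ be a minimal prime of $A$. Since $A$ is
reduced, $A_\q$ is a field. The map $A\to A'$ is injective and finite, so some prime $\q'$
of $A'$ lies over $\q$. Each $H^*(BT_O)$ is a quotient of $S$. Hence Lemma \ref{tame} shows
that $\kappa(\q')$ is separable over $A_\q$.

The image $\bar f$ of $f$ in $\kappa(\q')$ satisfies $\bar f^q=a\in A_\q$. By separability,
$\bar f\in A_\q$. In $A_\q$ we thus have $b=\sigma^n(\bar f^q)=\bar f$, and so $b^q=a$. This
holds for every minimal prime of the reduced ring $A$, and therefore $b^q=a$ in $A$. Finally
$\res(b)^q=f^q$ in the reduced ring $A'$, so $\res(b)=f$.
\end{proof}

\begin{re}\label{fails}
The group $SL_2$ has five orbits on $X=(\PP^1)^3$, and $X$ is not spherical. Four of the
stabilizers have one-dimensional $H^2(BG_x;\Q)$. The $T$-fixed points are isolated, so the
definition of $\cP$ imposes no condition in positive degrees. Hence $\cP^2(X;\Q)$ has
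dimension $4$, whereas $H^2_G(X;\Q)$ has dimension $3$.
\end{re}

\section{Koszul duality}

In this section coefficients are rational. Write $H^*(BG)=\Q[c_1,\dots,c_\ell]$, and let
$\xi_i\in H^*(G)$ be the suspension of $c_i$. The \emph{Koszul complex} of a $G$-variety $X$
is the algebra $H^*_G(X)\otimes H^*(G)$ with the differential $d\xi_i=c_i$. The homology
$H_*(G)$ acts on it by contractions.

At the end of \cite{FW} it is asked whether, for a smooth variety with finitely many orbits,
this complex computes $H^*(X)$ as an $H_*(G)$-module. The answer is yes. It follows quickly
from the work of Cirici and Horel, and we claim no credit for it.

\begin{pr}\label{kos}
If $H^*_G(X)$ is pure, then the Koszul complex is quasi-isomorphic to the algebra $A_{PL}(X)$
of polynomial forms. The induced isomorphism in cohomology is $H_*(G)$-linear.
\end{pr}

\begin{proof}
By \cite[\S8]{CH}, the functor $A_{PL}$ on complex varieties is naturally weakly equivalent
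to a functor with values in commutative dg algebras carrying a second grading, which splits
the weight filtration in cohomology. Apply this functor to the simplicial models of
$X_G=EG\times_GX$ and of $BG$, and take Thom--Whitney totalizations. We get a model of the map
$X_G\to BG$ by weight-graded algebras with pure cohomology. Such algebras are functorially
formal, by truncation along the weight grading \cite[\S2]{CH}. Hence
$A_{PL}(BG)\to A_{PL}(X_G)$ is weakly equivalent to $H^*(BG)\to H^*_G(X)$.

Since $BG$ is simply connected, the Eilenberg--Moore theorem gives
$$A_{PL}(X)\simeq H^*_G(X)\otimes^{\bf L}_{H^*(BG)}\Q,$$
and the right hand side is the Koszul complex. The action $G\times X\to X$ is the projection of
homotopy fibre products
$$pt\times_{BG}pt\times_{BG}X_G\to pt\times_{BG}X_G$$
which omits the middle factor. So it is modelled by the natural coaction of
$\Q\otimes^{\bf L}_{H^*(BG)}\Q=H^*(G)$. On the Koszul complex this is the coproduct of the
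exterior factor, which is dual to the contractions.
\end{proof}

Corollary \ref{D} follows from Proposition \ref{kos} together with Theorems \ref{FW}
and~\ref{C}.

Theorem \ref{C} also determines the $E_2$ term of the Eilenberg--Moore spectral sequence with
coefficients in $\F_p$, for every admissible $p$. We have not proved that this sequence
degenerates.

\begin{qu}
Let $X$ be a smooth spherical variety, and let $p$ be an admissible prime satisfying $(*)$. Is
$H^*(X;\F_p)$ additively isomorphic to
$$\Tor^{H^*(BG;\F_p)}\bigl(H^*_G(X;\F_p),\F_p\bigr)\,?$$
\end{qu}

When $G$ is a torus acting on a toric variety, this is a theorem of Franz \cite{Fr}.

\end{document}
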